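\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}

\title{\bf Stability of optimal transport via Laplacian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Han and Zhu that Kantorovich potentials on $\RCD(K,N)$ spaces are $\frac12$-H\"older continuous in the target measure. It needs neither the heat flow nor a regularized $c$-transform. We test the Laplacian comparison for the squared distance against the time that a point spends in a Laguerre cell. This bounds the $L^1$ distance between the gradients of two potentials, and a Poincar\'e inequality finishes the proof. The same estimate gives the $L^2$ form of the theorem, and stability of optimal maps on Alexandrov spaces with the sharp exponent.
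\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $\rho$ and $\mu$ be probability measures on subsets $S$ and $Y$ of a metric space, and let $c(x,y)=\frac12\d^2(x,y)$. Monge's problem is to minimize $\int c(x,T(x))\,\d\rho(x)$ over the maps $T$ that send $\rho$ to $\mu$. Kantorovich's relaxation allows all couplings of $\rho$ and $\mu$, and its value equals
\begin{equation}\label{KD}
\max\Big\{\int_S\phi\,\d\rho+\int_Y\psi\,\d\mu\;:\;\phi(x)+\psi(y)\le c(x,y)\ \text{ on }S\times Y\Big\}.\tag{KD}
\end{equation}
The first function $\phi$ of a maximizing pair is a \emph{Kantorovich potential} from $\rho$ to $\mu$. For absolutely continuous $\rho$, its gradient determines the optimal map, by Brenier \cite{Brenier} in $\R^n$ and by McCann \cite{McCann} on Riemannian manifolds.

H\"older estimates for the dependence of $\phi$ on $\mu$ were obtained in $\R^n$ in \cite{MDC,DM,LM}. Kitagawa--Letrouit--M\'erigot \cite{KLM} proved them on Riemannian manifolds and conjectured that they persist under synthetic curvature bounds. Han and Zhu \cite{HZ1} settled the conjecture with an $L^1$ estimate on $\RCD(K,N)$ spaces, which they later improved to an $L^2$ estimate \cite{HZ2}.

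Both of their proofs regularize the $c$-transform with the heat kernel and establish strong concavity of the regularized Kantorovich functional. They rely on Gaussian bounds, the Li--Yau inequality, Varadhan's formula, uniqueness of optimal maps and Boman chains. The purpose of this paper is to prove the theorem without these tools.

\subsection{General Setting}

\paragraph{A. Metric measure spaces:} Throughout, $(X,\d,\mm)$ is an $\RCD(K,N)$ space with $N<\infty$, that is, an infinitesimally Hilbertian ${\rm CD}(K,N)$ space \cite{Sturm,Gigli}. As usual $\mm$ has full support, so $X$ is proper and geodesic, and we exclude the one-point space. Since $K$ may be decreased and $N$ increased, we assume $K<0$ and $N>1$. We fix a bounded Borel set $S\subseteq X$ and a nonempty compact set $Y\subseteq X$, and put
\[
D=\diam(S\cup Y),\qquad \Omega=\{x\in X:\d(x,S)<1\}.
\]

\paragraph{B. Source measures:} The source is a measure $\rho\in\mathcal P(S)$ with $\rho\le a_2\mm|_S$. To estimate the potentials themselves, and not only their gradients, we also assume that $\rho\ge a_1\mm|_S$ with $a_1>0$ and that $S$ is a John domain.

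To recall this notion, let $\delta(x)=\d(x,X\setminus S)$, or $\delta\equiv D$ if $S=X$. The function $\delta$ is $1$-Lipschitz, and $\delta\le D$ because $X$ is geodesic. A bounded open set $S$ is a \emph{John domain} with constant $\eta\in(0,1]$ and centre $x_0\in S$ if each $x\in S$ is the starting point of a unit-speed curve $\gamma$ in $S$ that ends at $x_0$ and satisfies
\begin{equation}\label{john}
\delta(\gamma(t))\ge\eta t\qquad\text{for all }t.
\end{equation}

\paragraph{C. Kantorovich potentials:} For $\psi\in C(Y)$ define the locally Lipschitz function
\[
\psi^c(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\},\qquad x\in X.
\]
The maximum in \eqref{KD} is attained \cite[Theorem 5.10]{Villani}. Given a maximizer $(\phi,\psi)$, replace $\psi$ by $\inf_{x\in S}\{c(x,\cdot)-\phi(x)\}$ and then $\phi$ by $\psi^c$. This preserves the constraint and decreases neither function, so it changes $\phi$ only on a $\rho$-null set. We may therefore write any Kantorovich potential from $\rho$ to $\mu$ as $\phi_\mu=\psi^c$, where $\psi$ is $D$-Lipschitz on $Y$ and maximizes $\int\psi^c\,\d\rho+\int\psi\,\d\mu$. We normalize it by $\int\phi_\mu\,\d\rho=0$. Uniqueness is not assumed; on John domains it follows from the next theorem with $\mu=\nu$.

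\subsection{Main Results}

The theorem that we reprove is \cite[Theorem 1.1]{HZ1}, which is part (i) below. Part (ii) is the improvement in \cite[Theorem A]{HZ2}. The hypothesis $\mm(Y)>0$ of \cite{HZ1} is not needed.

\begin{theorem}\label{main}
Let $(X,\d,\mm)$ be an $\RCD(K,N)$ space, $S\subseteq X$ a John domain with constant $\eta$, and $Y\subseteq X$ a compact set. Suppose that $\rho\in\mathcal P(S)$ satisfies $a_1\mm|_S\le\rho\le a_2\mm|_S$ with $a_1,a_2>0$.
\begin{enumerate}
\item[\rm(i)] There is $C=C(K,N,a_1,a_2,S,D)$ such that
\[
\|\phi_\mu-\phi_\nu\|_{L^1(\rho)}\le C\,W_1^{1/2}(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal P(Y).
\]
\item[\rm(ii)] The same inequality holds in $L^2(\rho)$, with $C=C(K,N,a_1,a_2,\eta,D)$.
\end{enumerate}
\end{theorem}

If $S=X$ is compact, geodesics satisfy \eqref{john} with $\eta=1$. This gives:

\begin{corollary}
On a compact $\RCD(K,N)$ space, both estimates hold for every $\rho\in\mathcal P(X)$ with $a_1\mm\le\rho\le a_2\mm$.
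\end{corollary}

We deduce part (i) from a gradient estimate that asks much less of the source.

\begin{theorem}\label{gradient}
Let $(X,\d,\mm)$ be an $\RCD(K,N)$ space, $S\subseteq X$ a bounded Borel set and $Y\subseteq X$ a compact set. Suppose that $\rho\in\mathcal P(S)$ satisfies $\rho\le a_2\mm|_S$. Then, for all $\mu,\nu\in\mathcal P(Y)$,
\[
\int_S|\nabla(\phi_\mu-\phi_\nu)|\,\d\rho\le C(K,N,D)\,\big(a_2\,\mm(\Omega)\big)^{1/2}\,W_1^{1/2}(\mu,\nu).
\]
\end{theorem}

Under a lower bound on sectional curvature, gradients control optimal maps.

\begin{theorem}\label{maps}
Let $X$ be an $n$-dimensional Alexandrov space of curvature at least $k$, with $\mm=\mathcal H^n$, and let $S,Y,\rho$ be as in Theorem \ref{gradient}. There is $C=C(k,n,a_2,D,\mm(\Omega))$ such that the optimal maps $T_\mu,T_\nu$ from $\rho$ to $\mu,\nu\in\mathcal P(Y)$ satisfy
\[
\int_S\d^2(T_\mu(x),T_\nu(x))\,\d\rho(x)\le C\,W_1^{1/2}(\mu,\nu).
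\]
\end{theorem}

This contains \cite[Theorem 1.3]{HZ1}, where the exponent is $1/6$, the density is bounded below, and $S$ is a John domain of finite perimeter. The exponent $1/2$ in Theorem \ref{maps} is due to M\'erigot \cite{Merigot} in $\R^n$ (see also \cite{WW}) and to Han and Zhu \cite{HZ3} on smooth manifolds. By Letrouit's examples \cite{Letrouit}, it cannot be improved in $\R^n$ for $n\ge2$.

\subsection{Strategy: occupation times of Laguerre cells}

Suppose that $Y=\{y_1,\dots,y_n\}$. Move linearly from the target potential of $\mu$ to that of $\nu$ as $s$ runs through $[0,1]$. At each time, $X$ is divided into Laguerre cells, according to which $y_j$ attains the minimum in the $c$-transform. Let $p_j(x)$ be the time that $x$ spends in the $j$-th cell.

The functions $p_j$ form a locally Lipschitz partition of unity. We test the upper bound on $\Delta c(\cdot,y_j)$ against $p_j$ and sum over $j$. This bounds the integral of
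\[
h=-\sum_j\langle\nabla p_j,\nabla c(\cdot,y_j)\rangle
\]
independently of $n$. A summation by parts shows that $h$ is a sum of squares and that
\[
|\nabla(\phi_\mu-\phi_\nu)|^2\le g\,h,
\]
where $g$ is a function with $\int g\,\d\rho\le 2D\,W_1(\mu,\nu)$. The Cauchy--Schwarz inequality then gives Theorem \ref{gradient}.

Several ingredients come from earlier work. Linear interpolation of target potentials, and the use of the pairing between their difference and $\nu-\mu$, go back to \cite{MDC,DM}. Interfaces between Laguerre cells are combined with a Poincar\'e inequality in \cite{KMT}, with constants that depend on the discrete target. The inequality $|\nabla(\phi_\mu-\phi_\nu)|^2\le gh$ and the bound on $\int h$ are unregularized counterparts of the covariance and Laplacian estimates in \cite[\S2.3]{HZ1}. Estimating gradients directly by a duality gap, under an upper density bound alone, is the point of view of \cite{Merigot,HZ3}. What we add is the choice of the test functions $p_j$.

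\medskip
\noindent{\bf Organization.} Section \ref{sec2} contains the proofs of Theorems \ref{gradient} and \ref{main}, and Section \ref{sec3} that of Theorem \ref{maps}. In Appendix \ref{app} we derive the classical Poincar\'e inequality on John domains from the one on balls.

\section{Stability of Kantorovich potentials}\label{sec2}

Until \S\ref{global} we use only the hypotheses of Theorem \ref{gradient}.

\subsection{Laplacian estimate}

For a locally Lipschitz function $f$, let $|\nabla f|$ be its minimal weak upper gradient. It equals the local Lipschitz constant almost everywhere \cite{Cheeger}. Polarization defines a symmetric bilinear form $\langle\nabla f,\nabla f'\rangle$, which obeys the Cauchy--Schwarz inequality and the Leibniz and chain rules \cite{Gigli,GP}. We use two further standard properties.
\begin{itemize}
\item \emph{Locality.} If $f=f'$ on a Borel set $E$, then $\nabla f=\nabla f'$ almost everywhere on $E$.
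\item \emph{Lower semicontinuity.} Suppose that $f_i\to f$ uniformly on $\Omega$ and that $|\nabla f_i|$ is uniformly bounded there. Then $\int_S w|\nabla f|\,\d\mm\le\liminf_i\int_S w|\nabla f_i|\,\d\mm$ for every bounded Borel $w\ge0$. This is \cite[Lemma 4.3]{AGS}, applied after multiplication by the cut-off $(1-\d(\cdot,S))^+$.
\end{itemize}

Write $c_y=c(\cdot,y)$. Apart from the doubling and Poincar\'e inequalities on balls, curvature enters Theorem \ref{main} only through the following result.

\begin{lemma}[Laplacian comparison, {\cite[Theorem 5.14, Corollary 5.15]{Gigli}}]\label{laplace}
For every $y\in X$ and every Lipschitz function $\xi\ge0$ with bounded support,
\[
-\int_X\langle\nabla\xi,\nabla c_y\rangle\,\d\mm\le\int_X\Big(N+\sqrt{(N-1)|K|}\;\d(\cdot,y)\Big)\,\xi\,\d\mm.
\]
\end{lemma}

The sharp weight in \cite{Gigli} is $1+(N-1)\theta\coth\theta$, with $\theta=\sqrt{|K|/(N-1)}\,\d(\cdot,y)$. We have simplified it using $\theta\coth\theta\le1+\theta$.

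Let $\Lip_+(\Omega)$ be the set of nonnegative Lipschitz functions on $X$ that vanish outside $\Omega$, and put $\Lambda=N+\big(1+\sqrt{(N-1)|K|}\big)(D+1)$. For $y\in Y$ we have $\d(\cdot,y)\le D+1$ on $\Omega$. Hence
\begin{equation}\label{input}
|\nabla c_y|\le\Lambda\ \text{ a.e. on }\Omega,\qquad
-\int_X\langle\nabla\xi,\nabla c_y\rangle\,\d\mm\le\Lambda\int_X\xi\,\d\mm\quad\text{for }\xi\in\Lip_+(\Omega).
\end{equation}

\subsection{Gradient estimate}

The next lemma is the core of the proof. Its constant does not depend on the number of points.

\begin{lemma}\label{finite}
Let $y_1,\dots,y_n\in Y$, $b_1,\dots,b_n\in\R$ and $v_1<\dots<v_n$. Put
\[
f_j=c_{y_j}-b_j,\qquad F_s=\min_{1\le j\le n}(f_j-sv_j).
\]
Fix $0\le\alpha<\beta\le1$, and let $g(x)\ge0$ be the right derivative at $\alpha$ minus the left derivative at $\beta$ of the concave function $s\mapsto F_s(x)$. Then, for every $\zeta\in\Lip_+(\Omega)$,
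\begin{equation}\label{eq:finite}
\Big(\int_S\sqrt\zeta\,|\nabla(F_\alpha-F_\beta)|\,\d\rho\Big)^2\le a_2\Lambda\int_S g\,\d\rho\int_X\big(\zeta+|\nabla\zeta|\big)\,\d\mm.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: the test functions.} Let $p_j(x)$ be the length of the interval
\[
\{s\in[\alpha,\beta]:F_s(x)=f_j(x)-sv_j\}.
\]
The $i$-th and $j$-th lines cross at the single time $\sigma_{ij}=(f_j-f_i)/(v_j-v_i)$. Thus $\sum_jp_j=\beta-\alpha\le1$, and
\[
p_j=\Big(\min\{\beta,\ \sigma_{ij}:i>j\}-\max\{\alpha,\ \sigma_{ij}:i<j\}\Big)^+ .
\]
In particular $p_j$ is locally Lipschitz, and $\zeta p_j\in\Lip_+(\Omega)$. Define
\[
h=-\sum_{j=1}^n\langle\nabla p_j,\nabla f_j\rangle.
\]
Apply \eqref{input} with $y=y_j$ and $\xi=\zeta p_j$, use the Leibniz rule, and sum over $j$:
\begin{equation}\label{hbound}
\int_X\zeta h\,\d\mm\le\sum_{j=1}^n\int_X p_j\big(\Lambda\zeta+\langle\nabla\zeta,\nabla f_j\rangle\big)\,\d\mm\le\Lambda\int_X\big(\zeta+|\nabla\zeta|\big)\,\d\mm.
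\end{equation}

{\bf Step 2: a pointwise inequality.} We claim that, almost everywhere,
\begin{equation}\label{pointwise}
h\ge0\qquad\text{and}\qquad|\nabla(F_\alpha-F_\beta)|^2\le g\,h.
\end{equation}
Fix indices $j_0<\dots<j_q$, and let $E$ be the Borel set on which $p_j>0$ for exactly these indices. Finitely many such sets partition $X$, so it suffices to argue on $E$.

For $x\in E$, as $s$ increases from $\alpha$ to $\beta$, the minimum defining $F_s(x)$ is attained by $j_0,\dots,j_q$ in this order. Put $s_0=\alpha$, $s_{q+1}=\beta$ and, for $1\le k\le q$,
\[
w_k=v_{j_k}-v_{j_{k-1}}>0,\qquad s_k=\frac{f_{j_k}-f_{j_{k-1}}}{w_k}.
\]
Each $s_k$ is a locally Lipschitz function on $X$. On $E$ we have $p_{j_k}=s_{k+1}-s_k$, all other $p_j$ vanish, and
\[
g=v_{j_q}-v_{j_0}=\sum_{k=1}^qw_k,\qquad
F_\alpha-F_\beta=f_{j_0}-f_{j_q}+\text{const}=-\sum_{k=1}^qw_ks_k+\text{const}.
\]
By locality these identities may be differentiated almost everywhere on $E$. Since $s_0$ and $s_{q+1}$ are constant, summation by parts gives
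\[
h=\sum_{k=0}^q\langle\nabla s_k-\nabla s_{k+1},\nabla f_{j_k}\rangle
=\sum_{k=1}^q\langle\nabla s_k,\nabla f_{j_k}-\nabla f_{j_{k-1}}\rangle
=\sum_{k=1}^qw_k|\nabla s_k|^2\ge0.
\]
By the Cauchy--Schwarz inequality,
\[
|\nabla(F_\alpha-F_\beta)|^2=\Big|\sum_{k=1}^qw_k\nabla s_k\Big|^2\le\Big(\sum_{k=1}^qw_k\Big)\Big(\sum_{k=1}^qw_k|\nabla s_k|^2\Big)=g\,h.
\]
If $q=0$, these sums are empty and both sides vanish. This proves \eqref{pointwise}.

\medskip
{\bf Step 3: integration.} By \eqref{pointwise} and Cauchy--Schwarz, the left side of \eqref{eq:finite} is at most $\int g\,\d\rho\int\zeta h\,\d\rho$. As $h\ge0$ and $\rho\le a_2\mm$, the lemma follows from \eqref{hbound}.
\end{proof}

\subsection{Passing to the limit}

We now approximate $Y$ by finite sets. Staying slightly inside the time interval $[0,1]$ lets us bound $g$ by difference quotients, so that uniform convergence is all we need.

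\begin{proposition}\label{key}
For all $\mu,\nu\in\mathcal P(Y)$ and $\zeta\in\Lip_+(\Omega)$,
\begin{equation}\label{eq:key}
\Big(\int_S\sqrt\zeta\,|\nabla(\phi_\mu-\phi_\nu)|\,\d\rho\Big)^2\le2a_2\Lambda D\,W_1(\mu,\nu)\int_X\big(\zeta+|\nabla\zeta|\big)\,\d\mm.
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi_\mu=\psi_0^c$ and $\phi_\nu=\psi_1^c$ as in paragraph C of the introduction. Put
\[
v=\psi_1-\psi_0,\qquad\psi_s=\psi_0+sv,\qquad\phi_s=\psi_s^c,
\]
and fix $\eps\in(0,\frac12)$. Since $\psi_0$ is optimal for $\mu$ and $\psi_1$ is optimal for $\nu$,
\[
\int(\phi_\eps-\phi_0)\,\d\rho\le-\eps\int v\,\d\mu,\qquad
\int(\phi_{1-\eps}-\phi_1)\,\d\rho\le\eps\int v\,\d\nu.
\]
The function $v$ is $2D$-Lipschitz, so adding these inequalities gives
\begin{equation}\label{gap}
\int\frac{\phi_\eps-\phi_0+\phi_{1-\eps}-\phi_1}{\eps}\,\d\rho\le\int v\,\d(\nu-\mu)\le2D\,W_1(\mu,\nu).
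\end{equation}

The functions $c(x,\cdot)-\psi_s$, for $x\in\Omega$ and $s\in[0,1]$, are uniformly Lipschitz on $Y$. Choose a fine enough finite net $y_1,\dots,y_n$ in $Y$, and pairwise distinct numbers $v_j$ close enough to $v(y_j)$, labelled in increasing order. Then $F_s=\min_j\big(c_{y_j}-\psi_0(y_j)-sv_j\big)$ satisfies
\[
|F_s-\phi_s|\le\eps^2\quad\text{on }\Omega,\qquad0\le s\le1.
\]
Apply Lemma \ref{finite} with $\alpha=\eps$ and $\beta=1-\eps$. Concavity of $s\mapsto F_s(x)$ gives
\[
g\le\frac{F_\eps-F_0}{\eps}-\frac{F_1-F_{1-\eps}}{\eps},
\]
and hence $\int g\,\d\rho\le2D\,W_1(\mu,\nu)+4\eps$ by \eqref{gap}.

Now let $\eps\to0$. On $\Omega$, the functions $F_\eps-F_{1-\eps}$ have gradients bounded by $2\Lambda$ and differ from $\phi_\mu-\phi_\nu$ by at most $2\eps^2+2\eps\|v\|_\infty$. By lower semicontinuity, \eqref{eq:finite} yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
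Take $\zeta=(1-\d(\cdot,S))^+$ in Proposition \ref{key}. This function equals $1$ on $S$, and $\int(\zeta+|\nabla\zeta|)\,\d\mm\le2\mm(\Omega)$.
\end{proof}

\subsection{Stability estimate for potentials}\label{global}

Assume the hypotheses of Theorem \ref{main}, and write $f_A$ for the $\mm$-average of $f$ over a set $A$. By Lemma \ref{poincare}, there is $C_P=C_P(K,N,\eta,D)$ such that every locally Lipschitz $f$ satisfies
\begin{equation}\label{PI}
\int_S|f-f_S|\,\d\mm\le C_P\int_S\delta\,|\nabla f|\,\d\mm.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=\phi_\mu-\phi_\nu$, so that $\int u\,\d\rho=0$.

\medskip
(i) By \eqref{PI}, the bound $\delta\le D$ and the two density bounds,
\[
\|u\|_{L^1(\rho)}\le2\int_S|u-u_S|\,\d\rho\le\frac{2a_2C_PD}{a_1}\int_S|\nabla u|\,\d\rho.
\]
Theorem \ref{gradient} bounds the right side by $C\,W_1^{1/2}(\mu,\nu)$.

\medskip
(ii) By continuity there is $b\in\R$ such that $w=u-b$ satisfies $\int_Sw|w|\,\d\mm=0$. Put
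\[
A=\int_S\delta\,|w|\,|\nabla u|\,\d\mm<\infty.
\]
Inequality \eqref{PI} for $f=w|w|$ reads $\int_Sw^2\,\d\mm\le2C_PA$. The function $\zeta=\delta^2w^2$ belongs to $\Lip_+(\Omega)$, vanishes outside $S$, and satisfies
\[
\int_X\big(\zeta+|\nabla\zeta|\big)\,\d\mm\le(D^2+2D)\int_Sw^2\,\d\mm+2DA\le C'A,
\]
where $C'=C'(C_P,D)$. Proposition \ref{key} therefore gives
\[
(a_1A)^2\le2a_2\Lambda DC'\,W_1(\mu,\nu)\,A,
\]
so $A\le C\,W_1(\mu,\nu)$. Since $u$ has zero $\rho$-mean, $\|u\|_{L^2(\rho)}^2\le\int w^2\,\d\rho\le2a_2C_PA$, which proves (ii).
\end{proof}

\section{Stability of optimal transport maps}\label{sec3}

Let $X$ be as in Theorem \ref{maps}; we may assume $k<0$. Then $(X,\d,\mathcal H^n)$ is an $\RCD((n-1)k,n)$ space \cite{Petrunin,ZZ,KMS}. We recall two facts from \cite{Bertrand}. First, the optimal plan from $\rho$ to $\mu$ is induced by a map $T_\mu$. Second, a locally Lipschitz function is differentiable at almost every point, and the tangent cone at such a point is Euclidean. The norm of the gradient there is the local Lipschitz constant, in agreement with the notation of Section \ref{sec2}.

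\begin{proof}[Proof of Theorem \ref{maps}]
For $\rho$-almost every $x$, the potential $\phi_\mu$ is differentiable at $x$ and, by duality, $\phi_\mu-c_{T_\mu(x)}$ attains its maximum at $x$. Let $\xi_\mu$ be the initial velocity of a shortest path from $x$ to $T_\mu(x)$, parametrized on $[0,1]$. The first variation inequality gives $\langle\nabla\phi_\mu(x),e\rangle\le-\langle\xi_\mu,e\rangle$ for every direction $e$ of a geodesic issuing from $x$. These directions are dense, so $\xi_\mu=-\nabla\phi_\mu(x)$. Likewise $\xi_\nu=-\nabla\phi_\nu(x)$.

Both vectors have length at most $D$. The exponential map of the plane of curvature $k$ is Lipschitz on the ball of radius $D$, with constant $L=\sinh(\sqrt{-k}D)/(\sqrt{-k}D)$. Toponogov's hinge comparison \cite{BBI} thus gives
\[
\d(T_\mu(x),T_\nu(x))\le L\,|\xi_\mu-\xi_\nu|=L\,|\nabla(\phi_\mu-\phi_\nu)|(x).
\]
The left side is also at most $D$. Hence $\d^2(T_\mu,T_\nu)\le DL\,|\nabla(\phi_\mu-\phi_\nu)|$ holds $\rho$-almost everywhere, and Theorem \ref{gradient} applies.
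\end{proof}

\begin{appendices}
\section{Poincar\'e inequality: from balls to John domains}\label{app}

Inequality \eqref{PI} is classical in $\R^n$ (see \cite{DD} and its references). Its unweighted form, which suffices for Theorem \ref{main}(i), is classical in metric spaces \cite[Chapter 9]{HK}. For completeness we prove it by the chaining argument of these works.

We start from the doubling property \cite[Corollary 2.4]{Sturm} and the weak Poincar\'e inequality \cite{Rajala1,Rajala2}. For every $R>0$ there is $C=C(K,N,R)$ such that, for all balls $B$ of radius $r\le R$ and all locally Lipschitz $f$,
\begin{equation}\label{balls}
\mm(2B)\le C\,\mm(B),\qquad\int_B|f-f_B|\,\d\mm\le Cr\int_{2B}|\nabla f|\,\d\mm.
\end{equation}

\begin{lemma}\label{poincare}
If $S$ is a John domain with constant $\eta$, then \eqref{PI} holds with $C_P=C_P(K,N,\eta,D)$.
\end{lemma}

\begin{proof}
Put $\ell=\delta(x_0)/\eta\le D/\eta$ and fix $x\in S$. By \eqref{john}, the John curve from $x$ has length at most $\ell$. Let it rest at $x_0$ after its arrival. We obtain a $1$-Lipschitz curve $\gamma:[0,\ell]\to S$ from $x$ to $x_0$ that still satisfies \eqref{john}. For $i\ge0$ set
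\[
t_i=(1-\eta/8)^i\ell,\qquad r_i=\eta t_i/8=t_i-t_{i+1},\qquad B_i=B(\gamma(t_i),r_i).
\]
Neither the numbers $t_i$ nor the ball $B_0$ depend on $x$, and $f_{B_i}\to f(x)$ by continuity. Below, $C$ depends only on $K,N,\eta,D$.

We have $B_i\cup B_{i+1}\subseteq2B_i\subseteq4B_{i+1}$, so \eqref{balls} gives
\[
|f_{B_i}-f_{B_{i+1}}|\le\frac{C}{\mm(2B_i)}\int_{2B_i}|f-f_{2B_i}|\,\d\mm\le\frac{Ct_i}{\mm(4B_i)}\int_{4B_i}|\nabla f|\,\d\mm.
\]
Every $z\in4B_i$ lies in $B(x,2t_i)$ and in the set $A_i=\{\delta\ge\eta t_i/2\}\subseteq S$. By doubling, it also satisfies $\mm(B(z,2t_i))\le\mm(B(\gamma(t_i),3t_i))\le C\,\mm(4B_i)$. Summing over $i$,
\[
|f(x)-f_{B_0}|\le C\sum_{i\ge0}t_i\int_{A_i\cap B(x,2t_i)}\frac{|\nabla f|(z)}{\mm(B(z,2t_i))}\,\d\mm(z).
\]
The curve no longer appears. Integrate over $x\in S$, apply Tonelli's theorem, and sum the geometric series:
\[
\int_S|f-f_{B_0}|\,\d\mm\le C\int_S|\nabla f|(z)\sum_{i:\;t_i\le2\delta(z)/\eta}t_i\;\d\mm(z)\le\frac{16C}{\eta^2}\int_S\delta\,|\nabla f|\,\d\mm.
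\]
Finally, $\int_S|f-f_S|\,\d\mm\le2\int_S|f-f_{B_0}|\,\d\mm$.
\end{proof}
\end{appendices}

\end{document}
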